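# The flows carried by positive flow-spines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishii, Ishikawa, Koda and Naoe proved that every contact structure on a closed 3-manifold has some Reeb flow that is carried by a positive flow-spine. We prove this for every Reeb flow, and in fact for every flow transverse to the contact structure. One spine can be chosen for any compact family of such flows. We also prove the converse. Thus a nonsingular flow is carried by a positive flow-spine if and only if it is transverse to a positive contact structure.

## 1. Introduction

Throughout, $M$ is a closed, connected, oriented 3-manifold with a Riemannian metric. Vector fields are smooth. Contact structures are cooriented and, unless stated otherwise, positive.

Ishii [Is] showed that every nonsingular flow on $M$ is carried by a flow-spine. A flow-spine is *positive* if it has a vertex and all its vertices are of $\ell$-type. It *supports* a contact structure $\xi$ if it carries the Reeb flow of some contact form for $\xi$. To my knowledge, the best previous results on positive flow-spines are the following two theorems of Ishii, Ishikawa, Koda and Naoe.

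* **[I, Theorem 1.1].** Every positive flow-spine supports a contact structure, and this structure is unique up to isotopy.
* **[II, Theorem 1.1].** Every contact structure is supported by a positive flow-spine.

The proof in [II] builds one special contact form together with the spine, so it does not apply to a prescribed Reeb flow. For a general flow, it gives a positive flow-spine only after a homotopy of the flow [II, Corollary 3.3]. We determine exactly which flows are carried by positive flow-spines.

**Theorem A.** *Let $\xi=\ker\alpha$ be a contact structure on $M$ and let $\delta>0$. There is a positive flow-spine that carries every vector field $X$ with $\alpha(X)>\delta|X|$ everywhere.*

*In particular, for any $C^0$-compact set of vector fields positively transverse to $\xi$, a single positive flow-spine carries all of them and supports $\xi$.*

The second assertion follows from the first by adding a Reeb field to the set and taking $\delta$ small. The transversality hypothesis is necessary:

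**Theorem B.** *If a positive flow-spine $P$ carries $X$, then $P$ supports a contact structure to which $X$ is positively transverse.*

**Corollary 1.** *A nonsingular flow on $M$ is carried by a positive flow-spine if and only if it is transverse to a positive contact structure. In particular, the Reeb flow of every contact form is carried by a positive flow-spine.*

Section 6 gives applications. We do not address the problem, raised in [II], of finding moves between positive flow-spines.

**Tools and credit.** Theorem A uses two external results: the approximately holomorphic functions of Ibort, Martínez-Torres and Presas [IMP], and the connectivity of arc systems under arc slides. The open book defined by such a function is due to Giroux and Mohsen [Gi2]. Producing a flow-spine from a transverse disc is Ishii's idea [Is], and many pages together with meridian discs are also used in [II]. The new ingredients are an explicit periodic model for interleaving pages with meridian discs, and a formula for the spine that controls its tangent planes.

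The proof of Theorem B is self-contained. Like [I], it starts from a 1-form on $P$ with positive differential and applies the Thurston–Winkelnkemper argument [TW]. For other relations between branched surfaces and contact structures, see [BP, OS].

## 2. Flow-spines and transverse discs

We recall the definitions in coordinates. A compact branched surface $P$ is *transverse* to $X$ if it has the following form near each of its points. There are positive coordinates $(x,y,t)$ with $X=\partial_t$ in which $P$ is the union of the graphs of smooth functions
$$m_0\le\dots\le m_k\qquad(k\le2)$$
of $(x,y)$. Each set $H_i=\{m_{i-1}<m_i\}$ is one side of a smooth curve, which we orient as $\partial H_i$.

If $k=2$, the two curves cross transversely, at a *vertex*. We call $\partial H_1$ the *lower strand* and $\partial H_2$ the *upper strand*. The vertex is of *$\ell$-type* if the tangents to the lower and upper strands, in this order, form a positive basis. The model is
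$$H_1=\{y>0\},\qquad H_2=\{x<0\}.\tag{1}$$
Seen from above, the lower strand crosses the upper one from left to right, as in the proof of [II, Proposition 3.1].

The branched surface $P$ is a *flow-spine carrying $X$* if, in addition, $M\setminus P$ is the product of an open disc and an open interval, where the intervals are orbit segments with both ends on $P$. We coorient $P$ by $X$.

**Lemma 2.** *Let $P$ be a flow-spine and $X'$ a vector field positively transverse to $P$. If no half-orbit of $X'$ avoids $P$, then $P$ carries $X'$.*

*Proof.* The ball $M\setminus P$ has a bottom face and a top face, both open discs. Every orbit of $X'$ in the ball enters through the bottom and leaves through the top. The exit time is smooth by transversality, and this gives the product structure. ∎

Now let $V$ be a nonsingular vector field, and let $\Sigma$ be a compact embedded disc transverse to $V$ and cooriented by it. A *hit* of a parametrized orbit is a time at which the orbit lies in $\Sigma$. A *crossing* is a pair of consecutive hits that both lie on $\partial\Sigma$. It is of *$\ell$-type* if the tangents to $\partial\Sigma$ at the earlier and the later hit, projected along the flow to a transversal, form a positive basis.

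Let $h:\Sigma\to[0,1]$ be smooth, positive in the interior, and zero to infinite order on $\partial\Sigma$. Let $O$ be the interior of $\{h=1\}$. Extend $\Sigma$ slightly past its boundary and extend $h$ by zero. Then any hit $k$ of an orbit continues to nearby orbits. It defines two smooth functions near any given point of the orbit:

* $\tau_k$, the signed time elapsed since the hit;
* $h_k$, the value of $h$ at the hit.

**Lemma 3.** *Suppose that there is a crossing, that all crossings are of $\ell$-type, and that no three consecutive hits lie on $\partial\Sigma$. Suppose that every closed orbit segment of duration $2$ meets $O$. Then $V$ is carried by a positive flow-spine $P$ with the following properties.*

(a) *There is a smooth function $\tau:M\setminus P\to[-2,2]$ that is locally one of the $\tau_k$.*

(b) *Each local sheet of $P$ at a point is the zero set of a function $G=\sum_k\lambda_k\tau_k$. The sum runs over the hits in an orbit segment of duration at most $2$ through that point. We have $\sum\lambda_k=1$, and each $2\lambda_k$ is a product of distinct factors $h_l$ or $1-h_l$ belonging to these hits.*

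*Proof.* Let $\dots<t_i<t_{i+1}<\dots$ be the hits of an orbit. Put
$$A_i=\sum_{k\le i}t_kh_k\prod_{k<l\le i}(1-h_l),\qquad B_i=\sum_{k>i}t_kh_k\prod_{i<l<k}(1-h_l),\qquad m_i=\frac{A_i+B_i}2 .$$
Each sum stops at the nearest hit in $O$ and is a convex combination of the $t_k$. We have $A_i=h_it_i+(1-h_i)A_{i-1}$ and $B_{i-1}=h_it_i+(1-h_i)B_i$. Hence
$$m_i-m_{i-1}=\tfrac12h_i\,(B_i-A_{i-1}),\qquad\text{where } B_i-A_{i-1}\ge t_{i+1}-t_{i-1}>0.\tag{2}$$
Let $P$ consist of the points at the times $m_i$, on all orbits. This does not depend on the origin of time.

When finitely many hits are continued to nearby orbits, no new hits appear between them. A continued hit that has left $\Sigma$ has $h_i=0$, and deleting it only deletes one of the two equal numbers $m_{i-1},m_i$. So $P$ is locally the union of the graphs of the smooth functions $m_i$.

By (2), the set $\{m_{i-1}<m_i\}$ is the projection of $\operatorname{Int}\Sigma$ near the $i$-th hit. The hypotheses therefore say that $P$ is a branched surface transverse to $V$, that its vertices correspond to the crossings, and that they are of $\ell$-type.

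The complement of $P$ in an orbit is the disjoint union of the intervals $(m_{i-1},m_i)$, one for each interior hit. So $M\setminus P$ is an interval bundle over $\operatorname{Int}\Sigma$, and $P$ is a flow-spine.

For (a), put $\tau=t-t_i$ on $(m_{i-1},m_i)$. For (b), put $G=t-m_i$. The bounds hold because consecutive hits in $O$ are at most $2$ apart. ∎

## 3. An open book that approximates a contact form

**Proposition 4.** *Let $\alpha$ be a contact form and $\varepsilon>0$. There are a nonempty link $L$, a tubular neighbourhood $\mathcal T=\{r\le9\}$ of $L$, and a map $\theta:M\setminus L\to\mathbb R/p\mathbb Z$ for some $p>0$, with the following properties.*

(a) *Each component of $\mathcal T$ has positive cylindrical coordinates $(r,2\pi\theta/p,z)$, and the period of $z$ is a rational multiple of $p$.*

(b) *We have $|d\theta-\alpha|<\varepsilon$ on $E=M\setminus\{r<1\}$, and $|dz-\alpha|<\varepsilon$ on $\mathcal T$.*

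*Proof.* Choose a complex structure on $\xi=\ker\alpha$ compatible with $d\alpha$. We use the main theorem of [IMP], in the form stated in [Gi2, proof of Théorème 10]. There are constants $C,\eta>0$ and, for all large $k$, smooth functions $s=s_k:M\to\mathbb C$ such that
$$|ds-iks\alpha|\le C\sqrt k,\qquad|\bar\partial_\xi s|\le C,\qquad\text{and}\qquad|\partial_\xi s|\ge\eta\sqrt k\ \text{ wherever }|s|\le\eta .$$
Here $\partial_\xi s$ and $\bar\partial_\xi s$ are the complex linear and antilinear parts of $ds|_\xi$. All implied constants below are independent of $k$.

Write $s=re^{i\psi}$. The first inequality gives
$$|d\psi-k\alpha|\le C\sqrt k/r.\tag{3}$$
For large $k$, on $\{r\le\eta\}$ the map $ds:(\xi,d\alpha)\to\mathbb C$ preserves orientation, and its Jacobian $\mathcal J$ satisfies $1/\mathcal J=O(1/k)$. So $s$ makes $\{r\le\eta\}$ a bundle over a disc with fibre $L=s^{-1}(0)$, and $\xi$ is a connection on this bundle.

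Trivialize the bundle by parallel transport along rays, and let $z$ be a coordinate on $L$ with $dz=\alpha|_L$. The coordinates $(r,\psi,z)$ are positive, $\partial_r$ lies in $\xi$, and
$$\alpha=u\,(dz+v\,d\psi),\qquad u>0,\qquad u|_{r=0}=1,\qquad v|_{r=0}=0 .$$
It follows that
$$\iota_{\partial_r}d\alpha=(u_r/u)\,\alpha+uv_r\,d\psi .$$
Evaluating on $\partial_\psi-v\partial_z\in\xi$ gives $uv_r=r/\mathcal J=O(r/k)$. Evaluating on the Reeb field $R_\alpha$ and using (3) gives
$$u_r/u=-uv_r\,d\psi(R_\alpha)=O(r+k^{-1/2}).$$
Integrate in $r$. On $\{r\le9k^{-1/4}\}$ we obtain $u=1+O(k^{-1/2})$ and $v=O(r^2/k)$. By (3), $|v\,d\psi|=O(k^{-1/2})$ there. Since $dz=\alpha/u-v\,d\psi$, we get $|dz-\alpha|=O(k^{-1/2})$ on this set.

Put $\theta=\psi/k$ and $p=2\pi/k$. By (3), $|d\theta-\alpha|\le Ck^{-1/4}$ on $\{r\ge k^{-1/4}\}$. For large $k$ the link $L$ is nonempty, since otherwise $0=\int_Md\theta\wedge d\alpha>0$. Fix a large $k$ and rescale $r$ by $k^{1/4}$. Finally, on each component multiply $z$ by a constant close to $1$, so that its period becomes a rational multiple of $p$. ∎

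## 4. Proof of Theorem A

Apply Proposition 4 with $\varepsilon<\min|\alpha|$. At the end we will also require $C_0\varepsilon<\delta$, where $C_0$ is a universal constant.

Choose a vector field $V$ with $V=\partial_\theta+\partial_z$ on $\mathcal T$ and $d\theta(V)=1$ on $E$. Let $\varphi$ be its flow. It preserves $r$ on $\mathcal T$. The page $F=\theta^{-1}(0)\cap E$ is connected, because $E$ is connected and $\theta$ has degree one on a meridian. We call $\{1\le r\le9\}$ the *collar*.

### Step 1. Arcs on the pages

A *cut system* is a set of disjoint properly embedded arcs that cut $F$ into one disc. We require each arc to meet the collar in exactly two radial segments $z=\text{const}$. The monodromy $\varphi_p$ preserves this class.

Any two cut systems are joined by a chain of cut systems in which consecutive members are disjoint. Indeed, any two are related by isotopies and arc slides [HKM, §3]. A parallel push-off of a system is disjoint from all nearby systems, which handles isotopies. The result of an arc slide can be drawn disjoint from the original system. We can also lengthen a chain by one step by inserting a push-off.

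So there is such a chain $\Gamma_0,\dots,\Gamma_n$ with $n>0$ even and $\varphi_p(\Gamma_n)=\Gamma_0$.

Choose a large $N_0$ such that $N_0p$, and $N_0$ times each period of $z$, are even integers. After a small isotopy, the radial segments of $\Gamma_a$ satisfy $N_0z\in a+2\mathbb Z$. This is compatible with $\varphi_p(\Gamma_n)=\Gamma_0$, since $n$ and $N_0p$ are even.

For each arc of each $\Gamma_a$, choose a function $\sigma$ near the arc that vanishes transversely along it. Near each of its radial segments $z=z_0$, we require $\sigma=\pm(z-z_0)$ for $r\le8$. Extend $\sigma$ locally along orbits, for times in $[-p,2p]$, so that $V\sigma=0$. We can arrange that
$$|d\sigma|\le3\varepsilon\quad\text{near the zero set of }\sigma.\tag{4}$$
To do so, first take $\sigma=\pm(z-z_0)$ throughout the collar. There the extension has differential $\pm(dz-d\theta)$, of norm at most $2\varepsilon$. Then multiply $\sigma$ by a positive function that is at most $1$, equals $1$ for $r\le8$, and is a very small constant outside $\mathcal T$. On the zero set this simply rescales $d\sigma$, and (4) follows.

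From now on, $N$ is a sufficiently large odd multiple of $N_0$. Let $a(0),\dots,a(Np)$ be the sequence
$$0,1,0,1,\dots,0,1,2,\dots,n,$$
so that $a(j)\equiv j\pmod 2$. Equip the page $F_j=\varphi_{j/N}(F)$ with the cut system $\varphi_{j/N}(\Gamma_{a(j)})$. The indices $j=0$ and $j=Np$ give the same page with the same arcs.

### Step 2. The periodic model

In the collar put
$$x=N(\theta-z),\qquad y=5-r\in[-4,4],\qquad t=N\theta .$$
These coordinates are positive, $x$ and $t$ are defined up to even integers, and $V/N=\partial_t$. From now on, time is measured by $V/N$. Let
$$f(x)=1-2\cos\pi x .$$
Let $\Sigma^0$ be the union of the following surfaces:

* the pages $F_j$, trimmed in the collar to $\{t=j,\ y\le f(x-j)\}$;
* the meridian discs $\{Nz\in2\mathbb Z,\ r\le5\}$, which in the collar are $\{t-x\in2\mathbb Z,\ y\ge0\}$.

The plane of a page meets the plane of a disc where $t=j$ and $x\equiv j\pmod2$. There the page has $y\le-1$ and the disc has $y\ge0$. So $\Sigma^0$ is embedded. We call such a place a *notch*. There is one notch for each pair consisting of a page and a meridian disc.

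The model is invariant under $(x,t)\mapsto(x+2,t)$ and $(x,t)\mapsto(x+1,t+1)$.

We now list its crossings. On a vertical line the hits come from three families, each 2-periodic in $t$: even pages, odd pages, and discs. Since $f(x)+f(x-1)=2$, at least one family is hit in its interior. So two consecutive boundary hits belong to different families. They therefore lie over an intersection point of two of the curves
$$y=f(x),\qquad y=f(x-1),\qquad y=0.$$
Up to the symmetries there are three such points, each with one crossing per period.

| $(x,y)$ | earlier hit and its tangent | later hit and its tangent | determinant |
|---|---|---|---|
| $(\frac13,0)$ | page, $t=0$: $(-1,-\sqrt3\pi)$ | disc, $t=\frac13$: $(1,0)$ | $\sqrt3\pi$ |
| $(-\frac13,0)$ | disc, $t=-\frac13$: $(1,0)$ | page, $t=0$: $(-1,\sqrt3\pi)$ | $\sqrt3\pi$ |
| $(-\frac12,1)$ | page, $t=0$: $(-1,2\pi)$ | page, $t=1$: $(-1,-2\pi)$ | $4\pi$ |

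In the first two rows, the neighbouring hits are interior to the pages $t=\pm1$. In the last row they are interior to discs, at $t=-\frac12$ and $t=\frac32$. Thus all crossings are of $\ell$-type, and no three consecutive hits lie on the boundary.

### Step 3. Making one disc

Translate a notch to $x=t=0$, and consider its *box*
$$Q=\{|x|<\tfrac14,\ -3\le y<\tfrac14,\ |t|<1\}.$$
Distinct boxes are disjoint. Fix a smooth function $\nu(y)\in[0,1]$ that is $0$ for $y\le-\frac13$ and $1$ for $y\ge-\frac16$. Since $f(\frac14)<-\frac13$, the surface $\Sigma^0\cap Q$ is the part of the graph $t=\nu(y)x$ lying over $\{y\le f(x)\}\cup\{y\ge0\}$. We make two kinds of modification.

*Slits.* From each trimmed page, remove the strips $|N\sigma|<\frac16$ around the arcs of its cut system. By the parity conditions in Step 1, each end of a strip runs into a notch. In the box of that notch, the strip is the part $|x|<\frac16$ of the page. Every page is now a disc.

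*Bands.* At a notch without a slit, we may add the part of the graph $t=\nu(y)x$ lying over $\{|x|\le\frac16,\ f(x)\le y\le0\}$. This band joins the page to the meridian disc.

Consider the graph whose vertices are the pages and meridian discs, and whose edges are the notches without slits. It is connected for large $N$. Indeed, the number of slits in a page is independent of $N$, so any two pages are adjacent to a common disc. Also, every disc is adjacent to $F_0$ or $F_1$. Otherwise $\Gamma_0$ and $\Gamma_1$ would have ends whose $z$-coordinates differ by $1/N$.

Add the bands of a spanning tree, and round all corners very slightly in a fixed way. The result is an embedded disc $\Sigma$ transverse to $V$.

We claim that $\Sigma$ has the same crossings as $\Sigma^0$. The top and bottom of a box lie in the interiors of the two neighbouring pages, which are unmodified there. Inside the box, $\Sigma$ meets each vertical line at most once. So the orbit segment of a crossing cannot meet a box, either before or after the modifications.

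Outside $\{r<8\}$, every boundary hit lies on the side of a slit in some $F_j$. Consecutive cut systems are disjoint, so for large $N$ their strips $|N\sigma|\le1$ are disjoint. The neighbouring hits are therefore interior to $F_{j\pm1}$. This proves the claim.

### Step 4. The function $h$

We choose $h$ on $\Sigma$, of the kind required in Section 2, from fixed models.

In the part $y\ge-3$ of the collar, start with one function on $\Sigma^0$ that is invariant under the symmetries. In each modified box, alter it within $\{|x|\le\frac15,\ y\le\frac15\}$, in one fixed way for a slit and one fixed way for a band. We impose two conditions:

* $h=1$ at distance at least $1/100$ from $\partial\Sigma$, measured in $\Sigma$ with the metric $dx^2+dy^2$;
* beside a slit, for $y\le-2$, we have $h=h_*(x)$ for a fixed even function $h_*$.

Continue $h$ along the slits as $h_*(N\sigma)$, and put $h=1$ everywhere else. The models do not depend on $M$, $\alpha$, $\varepsilon$ or $N$.

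Every closed orbit segment of duration $2$ meets $O$. Where $r\le\frac92$, it does so on a meridian disc. Where $-3\le y\le\frac12$, it does so on a page $F_j$ with $\cos\pi(x-j)\le0$. Elsewhere it does so on one of any two consecutive pages.

Lemma 3, applied to $V/N$, now gives a positive flow-spine $P$.

### Step 5. The estimate

Write $C$ for universal constants. For large $N$, in the collar we have
$$|dt-N\alpha|\le\varepsilon N,\qquad|dx|\le2\varepsilon N,\qquad|dy|\le\varepsilon N .$$
The last inequality holds because $y$ does not depend on $N$. We claim that, at points within time $2$ of a hit $k$,
$$|d\tau_k-N\alpha|\le C\varepsilon N,\qquad|dh_k|\le C\varepsilon N.\tag{5}$$
We check this in three regions, each invariant under the flow.

* In the part $y\ge-3$ of the collar, $\tau_k-t$ and $h_k$ are functions of $(x,y)$. They come from the fixed models, so their derivatives are universally bounded.
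* In $\{r\le1\}$, we have $d\tau_k=N\,dz$ and $h_k=1$.
* Outside $\{r<8\}$, we have $d\tau_k=N\,d\theta$, and $h_k$ is $1$ or $h_*(N\sigma)$. Here (5) follows from (4).

An orbit segment of duration $2$ contains a universally bounded number of hits. For the functions $G$ of Lemma 3(b),
$$dG-N\alpha=\sum\lambda_k(d\tau_k-N\alpha)+\sum\tau_k\,d\lambda_k,\qquad|\tau_k|\le2.$$
So there is a universal constant $C_0$ such that
$$|dG-N\alpha|\le C_0\varepsilon N\ \text{ on }P,\qquad|d\tau-N\alpha|\le C_0\varepsilon N\ \text{ on }M\setminus P .$$

Take $\varepsilon<\delta/C_0$, and suppose that $\alpha(X)>\delta|X|$. Then $dG(X)$ and $d\tau(X)$ are at least $N(\delta-C_0\varepsilon)\min|X|>0$. Hence $X$ is positively transverse to $P$. Since $\tau$ is bounded, no half-orbit of $X$ avoids $P$. By Lemma 2, $P$ carries $X$. ∎

## 5. Proof of Theorem B

Let $P$ be a positive flow-spine carrying $X$. The completion of $M\setminus P$ is a *lens*
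$$\{(q,t):q\in D,\ 0\le t\le T(q)\},\qquad X=\partial_t .$$
Here $D$ is a closed disc, and $T\ge0$ is smooth and vanishes exactly on $\partial D$.

The circle $\partial D$ maps onto the singular set $S(P)$ by an immersion $c$ whose double points are the vertices. We regard each edge $e$ of $P$ as an arc of $\partial D$, running from $e_-$ to $e_+$. At the two preimages of a vertex, put $\zeta=\frac12$ on the upper strand and $\zeta=-\frac12$ on the lower strand.

**Lemma 5.** *There is a real 1-cochain $b$ on $S(P)$ such that*
$$b(e)+\zeta(e_+)-\zeta(e_-)>0\ \text{ for every edge }e,\qquad b(\partial R)>0\ \text{ for every region }R.\tag{6}$$

*Proof.* Put $b_0(e)=1+\zeta(e_-)-\zeta(e_+)$. At each vertex, mark the outgoing half of the upper strand and the incoming half of the lower strand. Then $b_0(e)$ is the number of marked halves of $e$. In the model (1), the marked halves are the positive $y$-axis and the negative $x$-axis.

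Three sheets meet along an edge: the upper branch $\mathsf U$, the lower branch $\mathsf L$, and the single sheet $\mathsf S$ on the other side. Six germs of regions meet at a vertex. Four are the quadrants of the graph of $m_1$. The other two are the *wings*, namely the graph of $m_0$ over $H_1$ and the graph of $m_2$ over $H_2$.

The table records how the type of sheet changes as the oriented boundary of each germ passes the vertex.

| germ | change | contribution to $b_0(\partial R)$ |
|---|---|---|
| $x>0,\ y>0$ | $\mathsf S\to\mathsf U$ | $-1$ |
| $x<0,\ y>0$ | $\mathsf U\to\mathsf L$ | $2$ |
| $x<0,\ y<0$ | $\mathsf L\to\mathsf S$ | $-1$ |
| $x>0,\ y<0$ | none | $0$ |
| either wing | none | $1$ |

On a closed boundary curve, the first three rows occur equally often. Hence $b_0(\partial R)$ is the number of wings in $R$. In particular, it is nonnegative.

Next, suppose that $\sum w_RR$ is a cycle with all $w_R\ge0$. Then $\sum w_Rb_0(\partial R)=0$, so every wing has weight zero. By the cycle condition, the four quadrants at each vertex then have equal weights. Hence the weights of $\mathsf U$ and of $\mathsf L$ are constant along $\partial D$. The first vanishes on an upper strand and the second on a lower strand. So both vanish identically, and so does their sum, which is the weight of $\mathsf S$. Thus $w=0$.

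By Gordan's theorem of the alternative, there is a cochain $b_1$ with $b_1(\partial R)>0$ for all $R$. (This is the admissibility property of [I].) The sum of $b_0$ and a small positive multiple of $b_1$ satisfies (6). ∎

### Step 1. A form near $P$

We construct a 1-form $\beta$ near $P$ such that $\iota_X\beta=0$, $\iota_Xd\beta=0$, $d\beta>0$ on $P$, and the cochain $e\mapsto\int_e\beta$ satisfies (6).

Choose an open surface $Y$, transverse to $X$, that contains $S(P)$ and is a thickening of this graph. For example, take the graph of $m_1$ near each vertex and interpolate along the edges. Let $W$ be a thin flow neighbourhood of $Y$, with projection $\pi:W\to Y$.

On $Y$, take a closed 1-form whose integrals over the edges are the $b(e)$. Add a small multiple of a primitive of a positive area form, so that (6) persists. Pull the result back by $\pi$.

This defines a form near the boundary of each region $R$, with positive differential and positive boundary integral. It extends over $R$ with positive differential. To see this, extend it arbitrarily, and correct its differential by a compactly supported 2-form of integral zero. Such a 2-form has a compactly supported primitive.

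Extending along short orbit segments gives $\beta$. Shrink $W$ so that $\beta$ is defined on it. By the first inequality of (6), $\zeta$ extends to a smooth function on $\partial D$ with
$$c^*\beta+d\zeta>0.\tag{7}$$

### Step 2. A function increasing along $X$ near $P$

Let $D'\subset\operatorname{Int}D$ be a slightly smaller concentric disc, and identify $\partial D'$ with $\partial D$. Let $c'$ be the embedded curve $\{t=T/2\}$ over $\partial D'$. Let $Z\subset M$ be the image of the part of the lens over $D\setminus\operatorname{Int}D'$. If $D'$ is close enough to $D$, then:

* $Z\subset W$;
* (7) holds with $c'$ in place of $c$;
* $\pi\circ c'$ is an immersion whose only multiple points are one transverse double point near each vertex;
* at each double point, the preimage that is higher along the flow has the larger value of $\zeta$.

It follows that there is a function $g$ on $W$ with $Xg>0$ and $g\circ c'=\zeta$. Indeed, such functions exist over small open subsets of $Y$, where they can be taken affine in the flow time. A partition of unity on $Y$ patches them together.

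Keep $g$ unchanged near $Z$ and extend it to $M$. We may also arrange that $Xg>0$ along all of $P$. To do so, add a suitable function supported away from $Z$, where $P$ is a smooth surface transverse to $X$. Now $\{Xg\le0\}$ is a compact subset of the open lens over $\operatorname{Int}D'$.

Define a box $B=D'\times[-1,1]$ in the open lens, with coordinates $(q,u)$, by
$$t=T(q)/2+u\,w(q),\qquad 0<w<T/2.$$
Choose $w$ so that $\operatorname{Int}B$ contains $\{Xg\le0\}$ and so that $w$ is a very small constant on $\partial D'$. Then $\beta+dg$ is positive along every circle $\partial D'\times\{u\}$, because it is positive along $c'$.

### Step 3. The contact form

The form $\beta$ induces 1-forms $\beta_-$ and $\beta_+$ on $D$, from the bottom and the top of the lens. Both have positive differential. They agree near $D\setminus\operatorname{Int}D'$, because $Z\subset W$.

Extend $\beta$ from a smaller neighbourhood of $P\cup Z$ to a form $\hat\beta$ on $M$. Use $\beta_-$ below $B$ and $\beta_+$ above $B$. In $B$ use $(1-\chi(u))\beta_-+\chi(u)\beta_+$, where $\chi\in[0,1]$ is $0$ near $-1$ and $1$ near $1$. Put
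$$\alpha_0=\hat\beta+dg .$$

Outside a compact set $K\subset\operatorname{Int}B$, we have $\alpha_0(X)>0$ and $\iota_Xd\alpha_0=0$, and $d\alpha_0$ is positive on transversals. So outside $K$ the form $\alpha_0$ is a positive contact form, and its Reeb field is a positive multiple of $X$.

Let $\lambda_u$ be the restriction of $\alpha_0$ to $D'\times\{u\}$. It has positive differential. It is also positive on the concentric circles in some collar of $\partial D'$, which we can take independent of $u$.

Choose a radially nonincreasing function $\kappa(q)\ge0$ that is $1$ off this collar and $0$ near $\partial D'$. Choose $\mu(u)\ge0$ with support in $(-1,1)$. We can arrange that $\kappa\mu=1$ on $K$. For a constant $A>0$, put
$$\alpha=\alpha_0+A\kappa\mu\,du .$$
In $B$, writing $d_q$ for the differential on $D'$, we have
$$\alpha\wedge d\alpha=\alpha_0\wedge d\alpha_0+A\mu\,(\kappa\,d_q\lambda_u+\lambda_u\wedge d\kappa)\wedge du,\qquad\alpha(X)=Xg+A\kappa\mu\,du(X).$$
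By the choice of the collar, $\lambda_u\wedge d\kappa\ge0$. So the terms containing $A$ are nonnegative everywhere and positive on $K$. For large $A$, the form $\alpha$ is therefore a positive contact form with $\alpha(X)>0$.

Its Reeb field $R_\alpha$ is a positive multiple of $X$ outside a compact subset of $\operatorname{Int}B$. In $B$, the form $d\alpha$ restricts to the area form $d_q\lambda_u$ on each disc $D'\times\{u\}$, so $du(R_\alpha)>0$. Thus $R_\alpha$ is positively transverse to $P$, and none of its half-orbits avoids $P$. By Lemma 2, $P$ carries $R_\alpha$. ∎

## 6. Applications

**Circle bundles.** Consider an oriented circle bundle with Euler number $e$ over a closed oriented surface of genus $g$. We use the sign for which the Hopf fibration of the standard $S^3$ has $e=-1$. By [Gi1], the fibres are transverse to a positive contact structure exactly when
$$e\le2g-2\ \text{ and }\ g\ge1,\qquad\text{or}\qquad e\le-1\ \text{ and }\ g=0 .$$
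By Corollary 1, these are exactly the cases in which a positive flow-spine carries the flow along the fibres. For example, the linear flow along the fibres of $T^3\to T^2$ is carried by one, although it is not a Reeb flow. The mirror image of the Hopf flow is carried by none. So the homotopy of the flow in [II, Corollary 3.3] cannot be avoided.

**Foliations.** Call a flow-spine *negative* if it is positive for the opposite orientation of $M$.

**Corollary 6.** *Let $X$ be a nonsingular volume-preserving vector field on $M\ne S^1\times S^2$. Then $X$ is transverse to a $C^0$-foliation if and only if it is carried both by a positive and by a negative flow-spine.*

*Proof.* By Corollary 1, the second condition says that $X$ is transverse both to a positive and to a negative contact structure. A cooriented $C^0$-foliation of $M\neq S^1\times S^2$ is a $C^0$-limit of contact structures of either sign [ET, Bo, KR], which gives one implication.

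Conversely, a positive and a negative contact structure transverse to the same volume-preserving field are tight [ET]. The Main Theorem of Massoni [Ma] states that a vector field transverse to a positive and a negative contact structure, one of which is tight, is transverse to a $C^0$-foliation. ∎

**Isotopy classes.** The next statement is the only one in this paper that uses the uniqueness assertion of [I, Theorem 1.1].

**Corollary 7.** *Let $\xi$ and $\xi'$ be contact structures on $M$.*

(a) *A vector field is positively transverse to a contact structure isotopic to $\xi$ if and only if it is carried by a positive flow-spine that supports a contact structure isotopic to $\xi$.*

(b) *If some Reeb field of $\xi'$ is positively transverse to $\xi$, then $\xi$ and $\xi'$ are isotopic.*

*Proof.* Part (a) follows from Theorems A and B together with uniqueness. For (b), Theorem A gives a positive flow-spine that supports $\xi$ and carries the given Reeb field. This spine also supports $\xi'$, so uniqueness applies. ∎

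Part (b) gives an explicit neighbourhood in Colin's theorem [Co] that $C^0$-close contact structures on $M$ are isotopic.

## References

[I] I. Ishii, M. Ishikawa, Y. Koda, H. Naoe, *Positive flow-spines and contact 3-manifolds*, Ann. Mat. Pura Appl. (2023); arXiv:1912.05774.

[II] I. Ishii, M. Ishikawa, Y. Koda, H. Naoe, *Positive flow-spines and contact 3-manifolds, II*, arXiv:2304.09635.

[BP] R. Benedetti, C. Petronio, *Branched spines and contact structures on 3-manifolds*, Ann. Mat. Pura Appl. 178 (2000).

[Bo] J. Bowden, *Approximating $C^0$-foliations by contact structures*, Geom. Funct. Anal. 26 (2016).

[Co] V. Colin, *Stabilité topologique des structures de contact en dimension 3*, Duke Math. J. 99 (1999).

[ET] Y. Eliashberg, W. Thurston, *Confoliations*, University Lecture Series 13, AMS, 1998.

[Gi1] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001).

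[Gi2] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM 2002, vol. II; arXiv:math/0305129.

[HKM] K. Honda, W. Kazez, G. Matić, *On the contact class in Heegaard Floer homology*, J. Differential Geom. 83 (2009).

[IMP] A. Ibort, D. Martínez-Torres, F. Presas, *On the construction of contact submanifolds with prescribed topology*, J. Differential Geom. 56 (2000).

[Is] I. Ishii, *Flows and spines*, Tokyo J. Math. 9 (1986).

[KR] W. Kazez, R. Roberts, *$C^0$ approximations of foliations*, Geom. Topol. 21 (2017).

[Ma] T. Massoni, *Taut foliations and contact pairs in dimension three*, arXiv:2405.15635.

[OS] U. Oertel, J. Świątkowski, *Contact structures, σ-confoliations, and contaminations in 3-manifolds*, arXiv:math/0307177; and *A contamination carrying criterion for branched surfaces*, arXiv:math/0307276.

[TW] W. Thurston, H. Winkelnkemper, *On the existence of contact forms*, Proc. Amer. Math. Soc. 52 (1975).
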